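\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\def\tr{\mathop{\mathrm{tr}}\nolimits}
\def\Cyc{\mathrm{Cyc}}
\def\K{\mathbb K}

\newtheorem{theorem}{THEOREM}
\newtheorem{lemma}{LEMMA}
\newtheorem{proposition}{PROPOSITION}
\newtheorem{corollary}{COROLLARY}

\begin{document}

\begin{center}
{\large\bf MATRIX INVARIANTS AND NIL ALGEBRAS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Over an infinite field of any characteristic, the invariants of $d$ matrices of order $n$ are generated in degrees not exceeding the nilpotency degree of the free $d$-generated algebra with identity $x^n=0$. This is classical in characteristic zero and was conjectured in general by Lopatin. We deduce it from two more precise results. In characteristic $p$, the indecomposable invariants of order $n$ modulo the traces form a copy of the indecomposable invariants of order $\lfloor n/p\rfloor$, with degrees multiplied by $p$. For $d\geq 2$, the largest degree of an indecomposable invariant is always reached by a trace.
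\end{abstract}

\section{Introduction and Preliminaries}

The purpose of this paper is to compare two integers attached to an infinite field $\K$ of characteristic $p\geq 0$. The first one, $\beta(n,d)$, is the largest degree in a minimal homogeneous generating system of the invariants of $d$ matrices of order $n$ under simultaneous conjugation. The second one, $C_{n,d}$, is the nilpotency degree of the free nonunital $d$-generated algebra with identity $x^n=0$. We shall prove that
\[
\beta(n,d)\leq C_{n,d}
\]
for all $n$, $d$ and $p$, which is Conjecture 6.3 of Lopatin \cite{Lop}. The characteristic enters the proof through one lemma on words, with which we begin.

Let $F=\K\langle x_1,\dots,x_d\rangle$, let $F_+$ be the span of the nonempty words and let $\langle a,v\rangle$ be the coefficient of the word $v$ in $a\in F_+$. Write a word $v$ of length $L$ around a circle and label by $i\in\mathbb Z/L\mathbb Z$ the gap which follows its $i$-th letter. A set $S$ of $t\geq 1$ gaps cuts the circle into $t$ nonempty words $u_1,\dots,u_t$; for $t=1$ the word $u_1$ is a rotation of $v$. We call $\langle a,u_1\rangle\cdots\langle a,u_t\rangle$ the {\sl weight} of $S$ and we define $\theta_t(a)\in F_+$ by
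\begin{equation}
\langle\theta_t(a),v\rangle=\sum_{|S|=t}\langle a,u_1\rangle\cdots\langle a,u_t\rangle .
\label{theta}
\end{equation}
This coefficient vanishes for $L>t\deg a$, and it does not change when $v$ is rotated.

\begin{lemma}
Assume that $p>0$. Let $V:F_+\rightarrow F_+$ be the linear mapping defined by $\langle Vf,v\rangle=\langle f,v^p\rangle$, and set $a^{(p)}=\sum_u\langle a,u\rangle^p\,u$. Then one has
\[
V\theta_{pt}(a)=\theta_t(a^{(p)})
\]
for all $t\geq 1$, and $V\theta_t(a)=0$ if $p$ does not divide $t$.
\end{lemma}

\noindent\underbar{Proof}. Let $v$ have length $L$. The translation by $L$ is a permutation of order $p$ of the gaps of $v^p$, and it preserves the weights. The sets of gaps which it does not fix therefore contribute $0$ to (\ref{theta}). A fixed set is the inverse image in $\mathbb Z/pL\mathbb Z$ of a set $S$ of gaps of $v$. It has $p|S|$ elements and its weight is the $p$-th power of the weight of $S$.~$\square$\\

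In characteristic zero the invariants are generated by the traces of words in the matrices, and the inequality $\beta(n,d)\leq C_{n,d}$ is due to Razmyslov and Procesi \cite{Raz}, \cite{Pro}. In characteristic $p\leq n$ the traces do not suffice. By a theorem of Donkin \cite{Don1} one obtains generators by taking all the coefficients $\sigma_t(w)$ of the characteristic polynomials of words $w$. The difficulty is that the degree of $\sigma_t(w)$ is $t$ times the length of $w$. Domokos \cite{Dom1} showed that the words of length at most $C_{n,d}$ are enough, which gives the inequality up to a factor of order $n$. Lopatin \cite{Lop} reduced the length needed for $\sigma_t$ to $C_{\lfloor n/t\rfloor,d}$ and formulated the conjecture; these papers settle it for $p>n/2$ and for small $n$. In the opposite direction Domokos \cite{Dom2} proved that $C_{n,d}\leq\beta(n,d+1)$, and he combined this with the polynomial bound of Derksen and Makam \cite{DM} for $\beta$.

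The closest result to our Theorem 1 is Lopatin's generating system. We replace it by an exact sequence, which gives a {\sl minimal} generating system once the indecomposable traces are known. Like \cite{Dom1}, \cite{Lop} and \cite{Dom2}, we rely on Zubkov's description of the relations between the invariants \cite{Zub1}. The mapping $V$ is the counterpart for words of the usual Verschiebung of symmetric functions, and Lemma 1 is an instance of the necklace proof of Fermat's theorem. We do not determine $C_{n,d}$ itself.\\

The paper is organized as follows.\\
In Section 2 we identify the space of indecomposable invariants with a quotient of the space of rotation invariant elements of $F_+$.\\
In Section 3 we compute its quotient by the traces and we obtain the minimal generating system.\\
In Section 4 we show how an indecomposable trace of order $m$ produces a $t$ times longer one of order $tm$. It follows that $\beta(n,d)$ is the degree of a trace.\\
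In Section 5 we prove the conjecture and give its consequences over $\mathbb Z$ and for the orthogonal and symplectic groups.\\

We use the following notations. Words are nonempty unless otherwise stated and $|w|$ is the length of $w$. A word is {\sl primitive} if it is not a proper power; every word is a power of a unique primitive word. For a matrix $X$ of order $n$ we set $\det(1+zX)=\sum_{t\geq 0}\sigma_t(X)z^t$, so that $\sigma_1=\tr$ and $\sigma_t=0$ for $t>n$.

\section{Indecomposable invariants}

Fix $d\geq 1$ and let $R_n=\K[M_n^d]^{GL_n}$, graded by the degree of polynomials. Let $R_n^+$ be its ideal of elements without constant term. The elements of $(R_n^+)^2$ are said to be {\sl decomposable} and we set
\[
Q_n=R_n^+/(R_n^+)^2 .
\]
Homogeneous elements of $R_n^+$ form a minimal generating system of $R_n$ if and only if their classes form a basis of $Q_n$. Thus $\beta(n,d)$ is the top degree of $Q_n$.

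For $a\in F_+$ we write $\sigma_t(a)\in R_n$ for the value of $\sigma_t$ at $a(X_1,\dots,X_d)$, where the $X_i$ are generic matrices of order $n$. Let $T_n\subset Q_n$ be the span of the classes of the traces of words, and let $\tau(n,d)$ be the top degree of $T_n$.\\

We need the presentation of $R_n$ by generators and relations. Let $\mathcal P$ be a set of representatives of the primitive words up to rotation. Let $\mathcal S$ be the polynomial algebra over $\K$ in variables $s_t(w)$ of degree $t|w|$, where $t\geq 1$ and $w\in\mathcal P$. Let $\pi_n:\mathcal S\rightarrow R_n$ send $s_t(w)$ to $\sigma_t(w)$.

Amitsur's formula for $\sigma_t$ of a sum \cite{Ami}, together with the expression of $\sigma_t(X^k)$ in terms of the $\sigma_j(X)$, defines for every $a\in F_+$ and $t\geq 1$ an element $s_t(a)\in\mathcal S_+$ such that
\[
\pi_n(s_t(a))=\sigma_t(a)\quad\mbox{for all } n.
\]
If the support of $a$ lies in a fixed finite set, then $s_t(a)$ is a polynomial in the coefficients of $a$ and in the variables of $\mathcal S$. This polynomial has integer coefficients and does not depend on $\K$. We use the following known facts.\\

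\noindent (A) The homomorphism $\pi_n$ is surjective and $\bigcap_n\mathrm{Ker}\,\pi_n=0$ (Donkin \cite{Don1}, \cite{Don2}).\\

\noindent (B) The ideal $\mathrm{Ker}\,\pi_n$ is generated by the $s_t(a)$ with $t>n$ and $a\in F_+$ (Zubkov \cite{Zub1}; see also \cite{DP}, \cite{Dom2}).\\

Let $\Cyc\subset F_+$ be the space of the elements whose coefficients are invariant under rotation of words. Denote by $[u]$ the sum of the distinct rotations of the word $u$. The elements $[w^k]$ with $w\in\mathcal P$ and $k\geq 1$ form a basis of $\Cyc$. By (\ref{theta}) the mapping $\theta_1$ is linear and one has
\begin{equation}
\theta_1(w^k)=k[w^k],\qquad \theta_k(w)=[w^k],\qquad \theta_1(a^t)=t\,\theta_t(a)
\label{rules}
\end{equation}
for $w$ primitive and $a\in F_+$. For the last equality, observe that the coefficient of $v$ in $\theta_1(a^t)$ is the sum of the weights of the sets of $t$ gaps with one distinguished gap.

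For $n\geq 0$, let $J_n\subset\Cyc$ be the span of the $\theta_t(a)$ with $t>n$ and $a\in F_+$. One has $J_0=\Cyc$ by (\ref{rules}), and we set accordingly $Q_0=0$.

\begin{proposition}
There is an isomorphism of graded vector spaces $Q_n\simeq\Cyc/J_n$ under which the class of $\sigma_t(a)$ corresponds to the class of $(-1)^{t-1}\theta_t(a)$, for all $t\geq 1$ and $a\in F_+$.
\end{proposition}

\noindent\underbar{Proof}. Define a graded isomorphism $\iota:\mathcal S_+/\mathcal S_+^2\rightarrow\Cyc$ by $\iota(s_k(w))=(-1)^{k-1}[w^k]$ for $w\in\mathcal P$. We claim that
\begin{equation}
\iota(s_t(a))=(-1)^{t-1}\theta_t(a).
\label{iota}
\end{equation}
The coordinates of both sides are integer polynomials in the coefficients of $a$, so it is enough to treat the case $\K=\mathbb Q$.

By (A), the identities which hold between the $\sigma_t(a)$ for all $n$ hold between the $s_t(a)$. In particular $s_1$ is linear and invariant under rotation, and Newton's formula gives
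\begin{equation}
s_1(a^t)\equiv(-1)^{t-1}t\,s_t(a)\pmod{\mathcal S_+^2}.
\label{newton}
\end{equation}
For $a=w\in\mathcal P$ this reads $\iota(s_1(w^t))=t[w^t]=\theta_1(w^t)$. Hence (\ref{iota}) holds for $t=1$ and every $a$. Now (\ref{newton}) and (\ref{rules}) give
\[
(-1)^{t-1}t\,\iota(s_t(a))=\theta_1(a^t)=t\,\theta_t(a),
\]
and one divides by $t$.

We return to an arbitrary $\K$. By (A) and (B), $Q_n$ is the quotient of $\mathcal S_+/\mathcal S_+^2$ by the span of the classes of the $s_t(a)$ with $t>n$. By (\ref{iota}), $\iota$ maps this span onto $J_n$.~$\square$

\section{The quotient by the traces}

In this section we assume that $p>0$.

\begin{theorem}
Let $m=\lfloor n/p\rfloor$. There is an exact sequence of vector spaces
\[
0\longrightarrow T_n\longrightarrow Q_n\stackrel{V}{\longrightarrow}Q_m\longrightarrow 0
\]
such that, for every word $w$, the mapping $V$ sends the class of $\sigma_{pt}(w)$ to the class of $\sigma_t(w)$ and sends the class of $\sigma_t(w)$ to $0$ if $p$ does not divide $t$. In particular $V$ maps degree $pk$ to degree $k$ and vanishes in the other degrees.
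\end{theorem}

\noindent\underbar{Proof}. For $w$ primitive, a rotation of $w^k$ is a $p$-th power if and only if $p$ divides $k$. The mapping $V$ of Lemma 1 therefore satisfies $V[w^{pk}]=[w^k]$, and $V[w^k]=0$ if $p$ does not divide $k$. So it maps $\Cyc$ onto $\Cyc$. Its kernel on $\Cyc$ is spanned by the $[w^k]$ with $k$ prime to $p$, and by (\ref{rules}) this span is $\theta_1(F_+)$.

The inequalities $pt>n$ and $t>m$ are equivalent. By Lemma 1, $V(J_n)$ is therefore spanned by the $\theta_t(a^{(p)})$ with $t>m$ and $a\in F_+$. The $a^{(p)}$ are exactly the elements of $F_+$ with coefficients in the infinite subfield $\K^p$, and $\theta_t$ is a polynomial mapping on each finite-dimensional subspace of $F_+$. Hence the $\theta_t(a^{(p)})$ and the $\theta_t(a)$ have the same span (Lemma 3 of the appendix), that is $V(J_n)=J_m$.

It follows that $V$ induces an isomorphism
\[
\Cyc/(\theta_1(F_+)+J_n)\simeq\Cyc/J_m .
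\]
By Proposition 1 the left side is $Q_n/T_n$ and the right side is $Q_m$. The formulas for $V$ follow from Lemma 1, since $w^{(p)}=w$ for a word $w$ and $(-1)^{pt-1}=(-1)^{t-1}$ in $\K$.~$\square$

\begin{corollary}
For each $s\geq 0$ with $p^s\leq n$, let $\mathcal B_s$ be a set of words whose traces give a basis of $T_{\lfloor n/p^s\rfloor}$. Then the invariants $\sigma_{p^s}(w)$ with $w\in\mathcal B_s$ form a minimal generating system of $R_n$. In particular
\begin{equation}
\beta(n,d)=\max_{p^s\leq n}\ p^s\,\tau(\lfloor n/p^s\rfloor,d).
\label{max}
\end{equation}
\end{corollary}

\noindent\underbar{Proof}. We use induction on $n$. For $s\geq 1$ one has $\lfloor m/p^{s-1}\rfloor=\lfloor n/p^s\rfloor$, so the $\sigma_{p^{s-1}}(w)$ with $s\geq 1$ and $w\in\mathcal B_s$ give a basis of $Q_m$. The corresponding $\sigma_{p^s}(w)$ lift this basis to $Q_n$. Together with a basis of $T_n$ they give a basis of $Q_n$.~$\square$\\

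\noindent\underbar{Remark}. The generators which are not traces can thus be listed for some orders in which the indecomposable traces are not known. Take for instance $p=2$. The space $T_1$ has the basis $\tr(x_i)$, and $T_2$ has the basis $\tr(x_{i_1}\cdots x_{i_k})$ with $k\geq 1$ and $i_1<\dots<i_k$ \cite{DKZ}. For $n=4$ and $n=5$ a basis of $T_n$ is therefore completed to a minimal generating system by the $2^d-1$ invariants $\sigma_2(x_{i_1}\cdots x_{i_k})$ and the $d$ invariants $\sigma_4(x_i)$.

\section{The top degree}

We now show that the term $s=0$ dominates in (\ref{max}). We use the familiar device of subdividing a loop of a quiver into a cycle. The point is to let only one generator travel along the new arrows. This singles out one starting point on the cycle, so that no factor $t$, which might vanish in $\K$, appears in the trace. The next statement holds in every characteristic.

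\begin{proposition}
Assume that $d\geq 2$, and let $m\geq 1$ and $t\geq 2$ be such that $tm\leq n$. Then one has $\tau(n,d)\geq t\,\tau(m,d)$. If $t\geq 3$ the inequality is strict.
\end{proposition}

\noindent\underbar{Proof}. Let $w=x_{i_1}\cdots x_{i_L}$ be a word of length $L=\tau(m,d)$ whose trace is not decomposable in $R_m$. After renumbering the letters we may assume that $i_L=2$. Set
\[
\tilde w=x_1^{t-1}x_{i_1}\,x_1^{t-1}x_{i_2}\cdots x_1^{t-1}x_{i_L},
\]
which is a word of length $tL$.

Let $A_1,\dots,A_d$ be generic matrices of order $m$ and let $E_{jk}$ be the matrix units of order $t$. Consider the block matrices
\begin{equation}
Y_1=E_{t1}\otimes A_1+\sum_{j=1}^{t-1}E_{j,j+1}\otimes 1,\qquad Y_i=E_{t1}\otimes A_i\quad(i\geq 2),
\label{sub}
\end{equation}
bordered by zeros so as to be of order $n$. Conjugating the $A_i$ simultaneously conjugates the $Y_i$ simultaneously. Hence the substitution $X_i\mapsto Y_i$ defines a homomorphism $\varphi:R_n\rightarrow R_m$. When all the $A_i$ vanish the $Y_i$ are strictly upper triangular, so all the generators $\sigma_k(u)$ vanish on them. Thus $\varphi(R_n^+)\subset R_m^+$, and $\varphi$ sends decomposable invariants to decomposable ones.

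The trace of $\tilde w(Y)$ is a sum over the closed walks of length $tL$ on the cycle $1\rightarrow 2\rightarrow\cdots\rightarrow t\rightarrow 1$. The last letter of $\tilde w$ is $x_2$, and $Y_2$ is supported on the arrow $t\rightarrow 1$. So only the walk starting at $1$ contributes, and it gives
\[
\varphi(\tr\tilde w)=\tr w .
\]
Hence $\tr\tilde w$ is not decomposable, which proves the first assertion.

Assume now that $t\geq 3$. Let $\varepsilon^2=0$ and replace $Y_2$ in (\ref{sub}) by
\[
Y_2+\varepsilon\,(E_{11}-E_{22})\otimes 1 .
\]
The substitution now defines a homomorphism $\varphi+\varepsilon\psi:R_n\rightarrow R_m[\varepsilon]$. When all the $A_i$ vanish the matrices are upper triangular. The only word with a nonzero diagonal is then $x_2$, and for this word
\[
\sum_k\sigma_k z^k=(1+\varepsilon z)^m(1-\varepsilon z)^m=1 .
\]
Hence $\psi(R_n^+)\subset R_m^+$. Since $\psi(fg)=\psi(f)\varphi(g)+\varphi(f)\psi(g)$, the mapping $\psi$ also sends decomposable invariants to decomposable ones.

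Consider the word $\tilde wx_2$, of length $tL+1$, which ends with $x_2x_2$. The invariant $\psi(\tr(\tilde wx_2))$ is a sum over the closed walks in which exactly one occurrence of $x_2$ is read as a loop, at the vertex $1$ or at the vertex $2$. The last two letters cannot both be read along the arrow $t\rightarrow 1$, so one of them is the loop and the other one is read along this arrow. If the first of them were the loop, it would be a loop at the vertex $t$, which is excluded for $t\geq 3$. So the last letter is the loop at the vertex $1$. This determines the walk and gives
\[
\psi(\tr(\tilde wx_2))=\tr w .
\]
Hence $\tr(\tilde wx_2)$ is not decomposable.~$\square$

\begin{theorem}
Assume that $d\geq 2$. Then one has $\beta(n,d)=\tau(n,d)$, that is $R_n$ contains an indecomposable trace of degree $\beta(n,d)$. If moreover $p\neq 2$, then every invariant of degree $\beta(n,d)$ is the sum of a linear combination of traces and of a decomposable invariant.
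\end{theorem}

\noindent\underbar{Proof}. If $p=0$ one has $T_n=Q_n$ by Newton's formula. Let $p>0$ and $s\geq 1$ with $p^s\leq n$. Proposition 2 with $t=p^s$ and $m=\lfloor n/p^s\rfloor$ gives
\[
p^s\,\tau(\lfloor n/p^s\rfloor,d)\leq\tau(n,d),
\]
and the first assertion follows from (\ref{max}). For $p\geq 3$ these inequalities are strict. All the generators of Corollary 1 with $s\geq 1$ then have degree less than $\beta(n,d)$, which is the second assertion.~$\square$\\

Neither hypothesis can be dropped. For $d=1$ and $n=p$ one has $\beta=p$ and $\tau=p-1$. For $n=d=p=2$ one has $\beta=2$, and the class of $\det x_1$ does not belong to $T_2$ by Theorem 1.

\section{Nil algebras and the degree bound}

Let $I_n$ be the two-sided ideal of $F$ generated by the $a^n$ with $a\in F_+$. By definition, $C_{n,d}$ is the least integer $C$ such that every word of length $C$ belongs to $I_n$. The following lemma is the argument of Razmyslov and Procesi, which is valid for traces in every characteristic.

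\begin{lemma}
One has $\tau(n,d)\leq C_{n,d}$.
\end{lemma}

\noindent\underbar{Proof}. For $a,e\in F_+$ the Cayley--Hamilton theorem gives
\[
\tr(a^ne)=\sum_{t=1}^n(-1)^{t-1}\sigma_t(a)\tr(a^{n-t}e)\ \in\ (R_n^+)^2 .
\]
A word of length greater than $C_{n,d}$ has the form $ux_i$ with $u\in I_n$. Write $u$ as a linear combination of elements $ba^nc$ with $a\in F_+$ and $b,c\in F$. One has $\tr(ba^ncx_i)=\tr(a^ne)$ with $e=cx_ib\in F_+$. Hence $\tr(ux_i)$ is decomposable.~$\square$

\begin{theorem}
Over an infinite field of any characteristic and for all $n,d\geq 1$, the algebra $\K[M_n^d]^{GL_n}$ is generated by its elements of degree at most $C_{n,d}$.
\end{theorem}

\noindent\underbar{Proof}. For $d\geq 2$ this follows from Theorem 2 and Lemma 2. For $d=1$ the algebra is generated by $\sigma_1(x_1),\dots,\sigma_n(x_1)$ and one has $C_{n,1}=n$.~$\square$\\

Together with the inequality $C_{n,d}\leq\beta(n,d+1)$ of \cite{Dom2}, this shows that the two sequences interlace in every characteristic:
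\begin{equation}
\beta(n,1)\leq C_{n,1}\leq\beta(n,2)\leq C_{n,2}\leq\beta(n,3)\leq\cdots
\label{inter}
\end{equation}
The bound of Theorem 3 is attained for $d=1$. If $p=0$ or $p>n$, the sequence (\ref{inter}) is bounded by the Nagata--Higman theorem, so the bound is also attained for all large $d$.\\

Let $C^{\mathbb Z}_{n,d}$ be the nilpotency degree of the free $d$-generated {\sl ring} with identity $x^n=0$.

\begin{corollary}
$(i)$ The ring $\mathbb Z[M_n^d]^{GL_n}$ is generated by its elements of degree at most $C^{\mathbb Z}_{n,d}$.\\
$(ii)$ Assume that $\K$ is algebraically closed with $p\neq 2$, and let $G$ be $O_n$ or, for even $n$, $Sp_n$. Then $\K[M_n^d]^G$ is generated by its elements of degree at most $C_{n,2d}$.
\end{corollary}

\noindent\underbar{Proof}. $(i)$ By \cite{Don1}, the tensor product of $\mathbb Z[M_n^d]^{GL_n}$ with any algebraically closed field $\K$ is $R_n$. The subring of $F_+/I_n$ generated by the $x_i$ satisfies $x^n=0$, so $C_{n,d}\leq C^{\mathbb Z}_{n,d}$ for every $\K$. In a degree greater than $C^{\mathbb Z}_{n,d}$, the quotient of the integral invariants by the decomposable ones is a finitely generated abelian group. By Theorem 3 its tensor product with every algebraically closed field vanishes, so it is zero.

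$(ii)$ By \cite{Zub2}, $\K[M_n^d]^G$ is generated by the $\sigma_t$ of words in the $X_i$ and their adjoints. It is therefore a graded quotient of $\K[M_n^{2d}]^{GL_n}$, and Theorem 3 applies.~$\square$

\section{Appendix : a lemma on polynomial mappings}

\begin{lemma}
Let $P:\K^r\rightarrow U$ be a polynomial mapping into a finite-dimensional vector space and let $\K_0$ be an infinite subset of $\K$. Then $P(\K_0^r)$ and $P(\K^r)$ span the same subspace of $U$.
\end{lemma}

\noindent\underbar{Proof}. Let $\lambda$ be a linear form on $U$ which vanishes on $P(\K_0^r)$. The polynomial $\lambda\circ P$ vanishes on a product of infinite sets, so it is zero. Hence $\lambda$ vanishes on $P(\K^r)$.~$\square$

\end{document}
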